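\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\su}{\mathsf u}
\newcommand{\sk}{\mathsf k}
\newcommand{\pg}{\mathscr P_\gamma}
\newcommand{\Lip}{\operatorname{Lip}}

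\begin{document}

\title[Complete diffusive expansion and convexity]{Complete Diffusive Expansion of the Unsteady Neutron Transport Equation and the Role of Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine to which order the diffusive expansion of the unsteady neutron transport equation is valid in a smooth bounded domain. If the domain is convex, the density has an expansion in powers of the Knudsen number $\e$ to every order, uniformly up to the boundary, under the in-flow or the diffuse-reflection condition. All boundary layers solve flat half-space problems, and one integration along rays gives the distribution function to the same accuracy. In a non-convex domain with in-flow data we find a sublayer of width $\e^2$ and a term of order $\e^3\log\e$ that reaches the whole interior, and we compute both. For the vacuum boundary condition and any nonzero nonnegative smooth initial datum supported inside the domain, the density has an asymptotic power series in $\e$ if and only if the domain is convex.
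\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The neutron transport equation is the simplest kinetic model in which a boundary layer selects the boundary condition of the limiting diffusion equation. Since the formal work of Larsen and Keller \cite{LK}, its solutions have been described by a power series in the mean free path, made of an interior part, an initial layer and a boundary layer. This paper asks to which order such a series is correct when the boundary is curved. The answer is decided by convexity.

Let $\Omega\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary and outward normal $n$, and fix $T>0$. We study
\begin{equation}\label{eq}
\begin{cases}
\e\p_tu^\e+w\cdot\nabla u^\e+\e^{-1}(u^\e-\overline u^\e)=0&\text{in }(0,T]\times\Omega\times\Sp,\\
u^\e(0,x,w)=u_o(x,w)&\text{in }\Omega\times\Sp,\\
u^\e(t,p,w)=g(t,p,w)&\text{for }p\in\p\Omega,\ w\cdot n(p)<0,
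\end{cases}
\end{equation}
where $\nabla=\nabla_x$ and $\overline f=\frac1{4\pi}\int_{\Sp}f\ud w$. We call $\overline u^\e$ the density. An expansion to every order, uniform down to $t=0$, calls for data that are compatible to every order. We therefore assume that
\begin{equation}\label{data}
u_o\in C_c^\infty(\Omega\times\Sp),\qquad g\in C^\infty(\R\times\p\Omega\times\Sp),\qquad g=0\ \text{ for }t\le0 .
\end{equation}
Nothing further is required of $g$ at grazing velocities. We also consider the diffuse-reflection condition
\begin{equation}\label{diffuse}
u^\e=\pg u^\e+\e h\quad\text{for }w\cdot n<0,\qquad
\pg u:=\frac1\pi\int_{w\cdot n>0}u\,(w\cdot n)\ud w,\qquad \int_{w\cdot n<0}h\,(w\cdot n)\ud w=0 .
\end{equation}

\subsection{Notation}

Let $d$ be the signed distance to $\p\Omega$, positive in $\Omega$, and let $\nu=-n$. Fix $\delta>0$ such that $d$ is smooth and $u_o=0$ on the collar $\{|d|\le4\delta\}$. In the collar, $x=p+d\,\nu(p)$ with $p=p(x)\in\p\Omega$. We put
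\[
\eta=d/\e,\qquad \xi=d/\e^2,\qquad \tau=t/\e^2,\qquad L=|\log\e|,\qquad \cD=\e^2\p_t+\e w\cdot\nabla .
\]
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-2\delta,2\delta]$ and supported in $(-3\delta,3\delta)$. A function $P(t,p,\eta,w)$ defines a function of $(t,x,w)$ by
\[
[P]:=\chi(d(x))\,P\big(t,p(x),d(x)/\e,w\big).
\]
The letter $\theta$ denotes a unit tangent vector at $p$, and $\av{\cdot}$ is the average over the circle of these vectors. The concave part of the normal curvature is
\[
\kappa(p,\theta):=\max\big\{\nabla^2d(p)\,\theta\cdot\theta,\ 0\big\}.
\]
It equals $1/a$ on a spherical hole of radius $a$. It is classical that $\Omega$ is convex if and only if $\kappa\equiv0$; see \cite[\S2.1]{Hor}.

Let $\ell(x,w)=\inf\{s>0:x-sw\notin\Omega\}$. For a bounded function $f(t,x)$, the solution of $(1+\cD)v=f$ with data $u_o$ and $g$ is
\begin{align*}
\cT[f]:={}&\one_{t\le\e\ell}\,e^{-t/\e^2}u_o(x-tw/\e,w)+\one_{t>\e\ell}\,e^{-\ell/\e}g(t-\e\ell,x-\ell w,w)\\
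&+\int_0^{\min\{\ell/\e,\,t/\e^2\}}e^{-r}f(t-\e^2r,x-\e rw)\ud r .
\end{align*}
We work with bounded Borel functions and the supremum norm $\|\cdot\|$. Then
\begin{equation}\label{contr}
\|\cT[f]-\cT[f']\|\le\big(1-e^{-\operatorname{diam}\Omega/\e}\big)\|f-f'\| .
\end{equation}
So there is exactly one bounded function with $u^\e=\cT[\overline u^\e]$ at every point, and this is the solution of \eqref{eq}.

Throughout, $\e$ is small. The constants in $\ls$ and $O(\cdot)$ may depend on $\Omega$, $T$, the data and the order of the expansion, but not on $\e$. We write $O(\e^\infty)$ for a quantity that is $O(\e^m)$ for every $m$.

\subsection{Main Results}

For any $\Omega$, Section~\ref{sec:asym} constructs three families of functions that do not depend on $\e$. The interior terms $U_k(t,x)$ are smooth on $[0,T]\times\overline\Omega$. The initial layers $U^I_k(\tau,x,w)$ and the boundary layers $U^B_k(t,p,\eta)$ are bounded and decay exponentially in $\tau$ and $\eta$, respectively. Each $U_k$ solves a Dirichlet problem for $\p_t-\frac13\Delta$, and each $U_k^B$ solves the integral equation of the flat Milne problem with a source. In particular $\Phi_0:=U_0|_{\p\Omega}+U_0^B$ is the density of the classical Milne solution with in-flow $g$. Set
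\begin{equation}\label{rhoN}
\rho_N^\e:=\sum_{k=0}^N\e^k\Big(U_k(t,x)+\overline{U^I_k}(t/\e^2,x)+[U_k^B](t,x)\Big).
\end{equation}

\begin{theorem}[Convex domains]\label{thm:convex}
Assume \eqref{data}, and let $\Omega$ be convex. Then for every $N\ge0$,
\begin{equation}\label{allorders}
\|\overline u^\e-\rho_N^\e\|+\|u^\e-\cT[\rho_N^\e]\|\le C_N\,\e^{N+1},
\end{equation}
where the suprema are over all $t\in[0,T]$, $x\in\Omega$ and $w\in\Sp$.
\end{theorem}

Strict convexity is not needed. Without convexity new terms appear. They are proportional to the jump $J(t,p,\theta)$ of the first nonzero Milne solution across the grazing set. We treat two cases together:
\begin{equation}\label{cases}
\begin{aligned}
&g\text{ arbitrary:}&& j=0,&& J=g(t,p,\theta)-\Phi_0(t,p,0);\\
&g=0:&& j=1,&& J=-\p_\nu U_0(t,p)/\sqrt3 .
\end{aligned}
\end{equation}
With $a_+=\max\{a,0\}$, define
\begin{equation}\label{Sigma}
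\Lambda:=\Big(s\sqrt{\kappa/2}-\sqrt\xi\Big)_+^2,\qquad
\Sigma(t,p,\xi):=\frac12\Big\langle J\int_0^\infty\Lambda\,\frac{e^{-s}}s\ud s\Big\rangle .
\end{equation}
Let $V_0$ and $V_1$ solve $\p_tV=\frac13\Delta V$ in $\Omega$ with zero initial values and boundary values
\begin{equation}\label{V}
V_0|_{\p\Omega}=\frac{\sqrt3}8\av{\kappa^2J},\qquad
V_1|_{\p\Omega}=\frac{\sqrt3}8\big\langle\kappa^3\big(J+\av J\big)\big\rangle .
\end{equation}

\begin{theorem}[General domains]\label{thm:general}
Assume \eqref{data}. In both cases of \eqref{cases}, and without any convexity assumption,
\begin{align}
\big|\overline u^\e-\rho^\e_{j+1}-\e^{j+1}\chi(d)\,\Sigma(t,p,d/\e^2)\big|&\ls\e^{j+2}|\log\e|&&\text{on }[0,T]\times\Omega,\label{unif}\\
\big|\overline u^\e-\rho^\e_{j+2}-\e^{j+2}V_0-\e^{j+3}|\log\e|\,V_1\big|&\ls\e^{j+3}&&\text{where }d(x)\ge2\e|\log\e|.\label{inner}
\end{align}
\end{theorem}

For the vacuum boundary condition the logarithm is present in every non-convex domain.

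\begin{theorem}[Characterization of convexity]\label{thm:iff}
Let $g=0$, and let $u_o\in C_c^\infty(\Omega\times\Sp)$ be nonnegative and not identically zero. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ is convex.
\item[(ii)] At every $(t,x)\in(0,T]\times\Omega$, the density $\overline u^\e(t,x)$ has an asymptotic power series as $\e\to0$.
\item[(iii)] At one point $(t,x)\in(0,T]\times\Omega$, the density agrees with a polynomial in $\e$ up to $O(\e^4)$.
\end{enumerate}
If $\Omega$ is not convex, the coefficient $V_1$ of $\e^4|\log\e|$ is strictly negative on $(0,T]\times\Omega$.
\end{theorem}

\begin{theorem}[Diffuse-reflection case]\label{thm:diffuse}
Let $\Omega$ be convex, let $u_o$ and $h$ satisfy the assumptions made on $u_o$ and $g$ in \eqref{data}, and replace the boundary condition in \eqref{eq} by \eqref{diffuse}. There are terms $U_k,U_k^I,U_k^B$ of the same type as above, and smooth functions $b_k(t,p)$, such that \eqref{allorders} holds in $L^\infty$ for every $N$. Here $\cT$ is formed with the boundary datum $\e h+\sum_{k\le N}\e^kb_k$. The $U_k$ solve Neumann problems, $\p_nU_0=0$, and $U^B_0=0$.
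\end{theorem}

\begin{remark}
For $g=0$, the boundary values \eqref{V} are $-\frac18\av{\kappa^2}\p_\nu U_0$ and $-\frac14\av{\kappa^3}\p_\nu U_0$. Concavity thus changes the extrapolation length, measured in mean free paths, by
\[
-\tfrac18\av{\kappa^2}\e^2-\tfrac14\av{\kappa^3}\e^3|\log\e| .
\]
For a spherical hole this agrees with the logarithmic term in Davison's formal expansion for a large black sphere \cite{Dav}.
\end{remark}

\begin{remark}
Deleting the time variable and the initial layer from the proofs gives Theorems~\ref{thm:convex} and~\ref{thm:general} (with $j=0$) for the steady problem, because our barrier does not depend on time. We do not treat specular reflection. In non-convex domains we treat only the in-flow condition, and we stop at the first logarithm.
\end{remark}

\subsection{Overview of the Method}

The classical justification of the diffusion approximation, with boundary layers given by the flat Milne problem, is due to Bensoussan, Lions and Papanicolaou \cite{BLP}; see also \cite{BSS}. Wu and Guo \cite{WG} showed that the classical expansion of $u^\e$ fails in $L^\infty$ already at leading order in a disk. Each order of that expansion differentiates the previous layer in the velocity, and this derivative is unbounded at the grazing set. A Milne problem with geometric correction restores the leading-order approximation in the disk, the annulus and convex domains \cite{WG,WYG,GW17,Wu20,Wu21}. Li, Lu and Sun \cite{LLS} showed in the disk that the flat problem still gives the right interior limit.

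For general non-convex domains, Guo and Wu \cite{GW25} and Ouyang \cite{Ouy} proved the $L^2$ limit with rate $\e^{1/2}$ for the steady and the unsteady problem, respectively. The latter paper is our starting point. Ouyang and Wu \cite{OW} recently treated polygons. These works concern the leading term. To our knowledge, neither an expansion to all orders in a general smooth convex domain nor its failure in a general non-convex domain has been proved before.

We expand only the density, and we never expand the ray operator $\cT$. This is why Theorem~\ref{thm:convex} is consistent with \cite{WG}. The density satisfies the integral equation of Peierls \cite{Pei}. This equation and its maximum principle were used by Dematt\`e and Vel\'azquez \cite{DV} for the leading-order limit in convex domains. We add two steps.

In a convex domain, Peierls' operator is a convolution restricted to $\Omega$. We change the integration variable so that the distance to the boundary becomes exactly linear. The operator then has a Taylor expansion in $\e$ in which \emph{no derivative falls on the normal variable}. It acts on profiles that are merely bounded in $\eta$, so the hierarchy of flat problems never breaks down. (Expansions of restricted convolutions in the different setting of trace formulas go back to Widom \cite{Wid}.)

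In a non-convex domain, Peierls' operator differs from the restricted convolution by an integral over the \emph{shadow} of $x$, the set of points of $\Omega$ that cannot be seen from $x$. This is a source of size $\e$ in a sublayer of width $\e^2$. Such a sublayer was found by formal and numerical methods for the BGK model, where it is called the S~layer \cite{Son,ST}. We compute the source by a comparison argument that needs no nondegeneracy of the curvature. The logarithm then comes from the $\eta\log\eta$ singularity of Milne densities, evaluated at $\eta\sim\e$.

Section~\ref{sec:asym} constructs the expansion. Section~\ref{sec:rem} derives the remainder equation and computes the shadow term, and Section~\ref{sec:est} proves the remainder estimate. Theorems~\ref{thm:convex}--\ref{thm:iff} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:diffuse} in Section~\ref{sec:diffuse}.

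\section{Asymptotic Analysis}\label{sec:asym}

The equation in \eqref{eq} reads $(1+\cD)u^\e=\overline u^\e$. Terms with a negative index are zero.

\subsection{Interior Solution}

For smooth functions $U_k(t,x)$, put $\su_k:=U_k-w\cdot\nabla\su_{k-1}-\p_t\su_{k-2}$. Whatever the $U_k$ are,
\begin{equation}\label{hilb}
(1+\cD)\sum_{k\le N}\e^k\su_k=\sum_{k\le N}\e^kU_k+O(\e^{N+1}).
\end{equation}
We require that
\begin{equation}\label{heat}
\p_tU_k-\tfrac13\Delta U_k=\overline{(w\cdot\nabla)^2(\su_k-U_k)}+\p_t\,\overline{w\cdot\nabla\su_{k-1}}\qquad\text{in }\Omega .
\end{equation}
The right side involves only $U_0,\dots,U_{k-1}$, and it vanishes for $k=0,1$. We have $\overline{\su}_0=U_0$, $\overline{\su}_1=U_1$, and
\[
\overline{\su}_{k+2}-U_{k+2}=\overline{(w\cdot\nabla)^2\su_k}+\p_t\,\overline{w\cdot\nabla\su_{k-1}}-\p_t\overline{\su}_k .
\]
So \eqref{heat} gives $\overline{\su}_k=U_k$ for all $k$, by induction.

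\subsection{Initial Layer}

We solve
\begin{equation}\label{init}
\p_\tau U_k^I+U_k^I-\overline{U^I_k}=-w\cdot\nabla U^I_{k-1},\qquad U_k^I|_{\tau=0}=\delta_{k0}u_o-\su_k|_{t=0}.
\end{equation}
Suppose that $U^I_{k-1}$ and all its $x$-derivatives are $O(e^{-\tau/2})$. Integrating the equations for $\overline{U_k^I}$ and $U_k^I-\overline{U_k^I}$ shows that $U_k^I$ has the same decay, provided that
\begin{equation}\label{initU}
U_k|_{t=0}=\delta_{k0}\overline u_o-\int_0^\infty\overline{w\cdot\nabla U^I_{k-1}}\ud\tau .
\end{equation}

\subsection{Boundary Layer}

Let $E_1(y)=\int_0^1e^{-y/\mu}\mu^{-1}\ud\mu$ and $\sk(y)=\frac12E_1(|y|)$. The integral operator of the flat Milne problem is
\[
\cK f(\eta):=\int_0^\infty\sk(\eta-y)f(y)\ud y,\qquad\eta\ge0 .
\]
The next result is classical \cite{Hopf,BSS}. We include a short Wiener--Hopf proof of the form we need.

\begin{proposition}[Milne problem]\label{prop:milne}
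There is a unique $\psi$ such that $\psi=\cK\psi$ and $\psi(\eta)-\eta$ is bounded. It satisfies $\psi(0)=1/\sqrt3$. If $0<\beta<1$ and $|f|\le e^{-\beta\eta}$, then $(1-\cK)B=f$ has exactly one bounded solution $B=\cG f$, and
\[
|\cG f-\cG_\infty f|\le C_\beta e^{-\beta\eta},\qquad \cG_\infty f:=3\int_0^\infty\psi f\ud\eta .
\]
\end{proposition}

\begin{proof}
Let $Ef=\int_0^\eta e^{y-\eta}f\ud y$ and $E^*f=\int_\eta^\infty e^{\eta-y}f\ud y$. Define $\cM$ like $\cK$, with the kernel
\[
\mathsf m(y)=\int_0^1(1-\mu^2)\frac{e^{-|y|/\mu}}{2\mu}\ud\mu .
\]
The Fourier transforms satisfy
\[
1-\hat\sk(\zeta)=\int_0^1\frac{\mu^2\zeta^2}{1+\mu^2\zeta^2}\ud\mu=\frac{-i\zeta}{1-i\zeta}\,\big(1-\hat{\mathsf m}(\zeta)\big)\,\frac{i\zeta}{1+i\zeta}.
\]
Since $E$ looks only to the left and $E^*$ only to the right, it follows that
\[
1-\cK=(1-E^*)(1-\cM)(1-E)
\]
on functions of polynomial growth on $[0,\infty)$. The kernel $\mathsf m$ is positive, its integral is $2/3$, and
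\[
\int_\R\mathsf m(y)e^{\beta y}\ud y=\int_0^1\frac{1-\mu^2}{1-\beta^2\mu^2}\ud\mu<1 .
\]
So $1-\cM$ is invertible by a Neumann series, both on bounded functions and on functions that are $O(e^{-\beta\eta})$. The inverse of $1-E$ is $q\mapsto q+\int_0^\eta q$. Moreover $(1-E^*)(f+\int_\eta^\infty f)=f$, and the bounded null functions of $1-E^*$ are the constants.

Put $q_0=\frac13(1-\cM)^{-1}1$. Then $1-q_0=(1-\cM)^{-1}\int_\eta^\infty\mathsf m=O(e^{-\beta\eta})$. Hence $\psi:=q_0+\int_0^\eta q_0$ satisfies $\psi=\cK\psi$, and $\psi-\eta$ is bounded. By the factorization, a bounded null function of $1-\cK$ is a multiple of $\psi$, and so it is zero. This proves both uniqueness statements.

Given $f$, let $q=(1-\cM)^{-1}(f+\int_\eta^\infty f)=O(e^{-\beta\eta})$ and $\cG f:=q+\int_0^\eta q$. As $\cM$ is symmetric, the limit of $\cG f$ at infinity is
\[
\int_0^\infty q=3\int_0^\infty q_0\Big(f+\int_\eta^\infty f\Big)=3\int_0^\infty\psi f .
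\]
Finally, $\psi(0)=1/\sqrt3$ is the Hopf--Bronstein relation \cite{Hopf}.
\end{proof}

\begin{lemma}[Grazing logarithm]\label{lem:log}
Let $g(w)$ be Lipschitz. Suppose that $|\Phi(\eta)|\ls1+\eta$ and
\begin{equation}\label{milneg}
\Phi=\cK\Phi+\frac1{4\pi}\int_{w\cdot\nu>0}e^{-\eta/(w\cdot\nu)}g(w)\ud w .
\end{equation}
Put $J=g(\theta)-\Phi(0)$. Then for $0<\eta\le1$,
\[
\Phi(\eta)=\Phi(0)-\tfrac12\av J\,\eta\log(1/\eta)+O(\eta).
\]
In particular, $\psi(\eta)=3^{-1/2}\big(1+\frac12\eta\log(1/\eta)\big)+O(\eta)$.
\end{lemma}

\begin{proof}
Let $\gamma(\mu)$ be the average of $g-\Phi(0)$ over the circle $w\cdot\nu=\mu$, so that $\gamma(\mu)=\av J+O(\mu)$. Since $1-\cK1=\frac12\int_0^1e^{-\eta/\mu}\ud\mu$, the function $\widetilde\Phi=\Phi-\Phi(0)$ satisfies
\[
\widetilde\Phi(\eta)=\int_0^\infty\big(\sk(\eta-y)-\sk(y)\big)\widetilde\Phi(y)\ud y-\frac12\int_0^1(1-e^{-\eta/\mu})\gamma(\mu)\ud\mu .
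\]
The last term equals $-\frac12\av J\eta\log(1/\eta)+O(\eta)$. For the first term we use the logarithmic bound on $\sk$ when $y<2\eta$, and $|\sk(\eta-y)-\sk(y)|\ls\eta e^{-y/2}/y$ when $y>2\eta$. With $|\widetilde\Phi(y)|\ls1+y$, these show that it is $O(\eta^{1/2})$. Hence $|\widetilde\Phi(y)|\ls y^{1/2}+y$. With this improved bound, the same inequalities show that it is $O(\eta)$.
\end{proof}

We turn to the curved boundary. For $A\subset\R^3$ and a function $f(t,y,w)$ defined for $t\le T$, let
\begin{equation}\label{KA}
\begin{aligned}
K_Af(t,x)&:=\frac1{4\pi}\int_{\Sp}\int_0^\infty e^{-r}(\one_Af)(t-\e^2r,x-\e rw,w)\ud r\ud w\\
&=\int_A\frac{e^{-|x-y|/\e}}{4\pi\e|x-y|^2}\,f\Big(t-\e|x-y|,\,y,\,\frac{x-y}{|x-y|}\Big)\ud y .
\end{aligned}
\end{equation}
We call $P(t,p,\eta,w)$, with $t\le T$ and $\eta\in\R$, a \emph{profile} if it has the following properties:
\begin{itemize}
\item it vanishes for $t\le0$, is smooth in $(t,p,w)$ and is Borel in $\eta$;
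\item each derivative in $(t,p,w)$ is $O(e^{-\beta\eta})$ on $\eta\ge0$ for every $\beta<1$, and is bounded by a polynomial in $|\eta|$ on $\eta<0$.
\end{itemize}
No regularity in $\eta$ is assumed. Functions given on $\eta\ge0$ are extended by zero. We set
\[
\cK_0P:=\frac1{4\pi}\int_{\Sp}\int_0^\infty e^{-r}P(t,p,\eta-r\,w\cdot\nu,w)\ud r\ud w,\qquad
\cA f(\eta):=\frac12\int_\R E_1\big(\tfrac34|\eta-y|\big)f(y)\ud y .
\]
On functions that do not depend on $w$ and vanish for $\eta<0$, we have $\cK_0=\cK$.

\begin{proposition}[Expansion of the convolution]\label{prop:flat}
The following hold for $t\le T$ and $x\in\overline\Omega$.

(a) There are linear maps $\cK_1,\cK_2,\dots$ which, like $\cK_0$, take profiles to $w$-independent profiles on $\eta\ge0$, such that for every profile $P$ and every $N$,
\[
K_{\R^3}[P]=\sum_{i\le N}\e^i[\cK_iP]+O(\e^{N+1}).
\]

(b) Let $P(t,p,\eta)$, which may depend on $\e$, satisfy $|P|+\Lip_{t,p}P\le f(\eta)$, where $f\ls\min\{1,e^{-\eta/2}\}$. Then
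\[
\big|K_{\R^3}[P]-[\cK_0P]\big|\ls\e\,\cA f(\eta)+O(\e^\infty).
\]
\end{proposition}

\begin{proof}
For $d(x)\ge\delta$ all terms are $O(\e^\infty)$. Let $0\le d(x)<\delta$ and $\nu=\nabla d(x)$, and define
\begin{equation}\label{Xi}
\Xi_x(y):=y-x+\big(d(y)-d(x)-\nu\cdot(y-x)\big)\nu .
\end{equation}
Then $\Xi_x(x)=0$, the differential of $\Xi_x$ at $x$ is the identity, and
\[
\nu\cdot\Xi_x(y)=d(y)-d(x).
\]
Choose $r_0\in(0,\delta/2)$ small. For $\omega\in\Sp$ and $0\le\e r\le r_0$, the equation $\Xi_x(y)=\e r\omega$ is solved by $y=x+\e rZ(x,\e r,\omega)$. Here $Z$ and the Jacobian $\mathcal J(x,\e r,\omega)$ of $\Xi_x^{-1}$ are smooth, $Z(x,0,\omega)=\omega$, $\mathcal J(x,0,\omega)=1$, and $|Z-\omega|\le1/8$. Changing variables in \eqref{KA} gives
\begin{equation}\label{flat}
K_{\R^3}[P]=\frac1{4\pi}\int_{\Sp}\int_0^{r_0/\e}e^{-r|Z|}\frac{\mathcal J}{|Z|^2}\,
P\Big(t-\e^2r|Z|,\ p(x+\e rZ),\ \eta+r\,\omega\cdot\nu,\ -\frac Z{|Z|}\Big)\ud r\ud\omega+O(\e^\infty).
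\end{equation}

(a) Insert $x=p+\e\eta\nu(p)$, and regard $p,\eta,r,\omega$ as fixed. The third argument of $P$ does not depend on $\e$, so the integrand is smooth in $\e$. On the interval between $0$ and the given $\e$, its $i$-th derivative is bounded by
\[
C_i(1+\eta+r)^{2i}e^{-7r/8}e^{-(\eta-r)/2}.
\]
Taylor's formula therefore has a remainder whose integral is $O(\e^{N+1})$.

The $i$-th Taylor coefficient is $e^{-r}$ times a finite sum of products. Each product consists of a monomial in $(\eta,r)$, a smooth function of $(p,\omega)$, and a derivative of $P$ in $(t,p,w)$ evaluated at $(t,p,\eta+r\,\omega\cdot\nu,-\omega)$. Let $\cK_iP$ be its integral over $(0,\infty)\times\Sp$, divided by $4\pi$. Extending the range of $r$ costs $O(\e^\infty)$, and $\cK_iP=O(e^{-\beta\eta})$ for every $\beta<1$.

To differentiate $\cK_iP$ in $p$, substitute $\omega=O(p)\omega'$, where $O(p)$ is a locally smooth family of rotations with $O(p)e_3=\nu(p)$. The third argument becomes $\eta+r\omega_3'$, which does not depend on $p$. So all derivatives in $(t,p)$ exist and obey the same bounds.

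(b) We have $Z=\omega+O(\e r)$, $\mathcal J=1+O(\e r)$ and $p(x+\e rZ)=p(x)+O(\e r)$. Hence the integrand in \eqref{flat} differs from $e^{-r}P(t,p,\eta+r\,\omega\cdot\nu)$ by at most $C\e e^{-3r/4}f(\eta+r\,\omega\cdot\nu)$. The integral of this error is a constant times $\e\cA f$.
\end{proof}

\subsection{Matching Procedure}

Put $G(t,x,w)=g(t,p(x),w)$ in the collar. We extend each $U_k$ smoothly across $\p\Omega$ by a linear extension operator in the variable $d$. Taylor expansion at $x=p+\e\eta\nu(p)$ defines polynomials $Q_k$ in $\eta$, of degree at most $k$, through
\begin{equation}\label{Q}
(1+\cD)G-\sum_k\e^kU_k\ \sim\ \sum_k\e^kQ_k(t,p,\eta,w).
\end{equation}
We have $Q_k=Q_k'-U_k|_{\p\Omega}$, where $Q_k'$ depends only on $g$ and $U_0,\dots,U_{k-1}$. Define
\[
P_k:=\one_{\eta\ge0}U_k^B+\one_{\eta<0}Q_k .
\]
The boundary layer equations are
\begin{equation}\label{hier}
U_k^B=\sum_{i=0}^k\cK_iP_{k-i}\qquad\text{for }\eta\ge0 .
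\end{equation}
Because $\cK_0\one_{\eta<0}=1-\cK1$, they can be written as
\[
(1-\cK)\big(U_k^B+U_k|_{\p\Omega}\big)=f_k:=\cK_0(\one_{\eta<0}Q_k')+\sum_{i=1}^k\cK_iP_{k-i}.
\]
The source $f_k$ is determined by the terms of order less than $k$. Following Proposition~\ref{prop:milne}, we set
\begin{equation}\label{match}
U_k|_{\p\Omega}:=\cG_\infty f_k,\qquad U_k^B:=\cG f_k-\cG_\infty f_k .
\end{equation}

We now argue by induction on $k$. The hypothesis is that for $i<k$ the $U_i$ are smooth, and that in the collar they vanish to infinite order at $t=0$; that $U_i^I=0$ in the collar; and that the $P_i$ are profiles.

Then $f_k$ is a profile by Proposition~\ref{prop:flat}. So is $U^B_k$, because $\cG$ is linear and does not depend on $(t,p)$. In the problem \eqref{heat}, \eqref{initU}, \eqref{match} for $U_k$, the initial value vanishes in the collar. The boundary value and, in the collar, the source vanish to infinite order at $t=0$. All compatibility conditions for the heat equation therefore hold, and $U_k\in C^\infty([0,T]\times\overline\Omega)$. By \eqref{heat}, all its time derivatives vanish at $t=0$ in the collar. Hence $P_k$ is a profile, and the solution of \eqref{init} vanishes in the collar. This closes the induction.

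We record the first nonzero layer. Since $Q_0'=g$, the function $\Phi_0=U_0|_{\p\Omega}+U_0^B$ solves \eqref{milneg}. If $g=0$, then $U_0|_{\p\Omega}=0$, $P_0=0$ and $Q_1'=-\eta\,\p_\nu U_0$. In that case $f_1=-\p_\nu U_0\,(1-\cK)\eta$, and uniqueness in Proposition~\ref{prop:milne} gives
\[
\Phi_1:=U_1|_{\p\Omega}+U_1^B+\eta\,\p_\nu U_0=\p_\nu U_0\,\psi(\eta).
\]
In both cases of \eqref{cases}, $\Phi_j$ solves \eqref{milneg} and $J=g(t,p,\theta)-\Phi_j(t,p,0)$. Moreover, for $N\ge j$,
\begin{equation}\label{near}
(1+\cD)G-\sum_{k\le N}\e^k\big(U_k+[U_k^B]\big)=\e^j\big(g-\Phi_j\big)(t,p,\eta,w)+O(\e^{j+1})\qquad\text{for }0<\eta\le1 .
\end{equation}

\section{Remainder Equation}\label{sec:rem}

For $x\in\Omega$ let $\mathcal V(x)$ be the set of $y$ such that the segment $[x,y]$ lies in $\Omega$. The shadow of $x$ is $\Omega\setminus\mathcal V(x)$. Put
\[
K:=K_{\mathcal V(x)},\qquad D:=K_{\Omega\setminus\mathcal V(x)},\qquad\text{so that}\qquad K_\Omega=K+D .
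\]
If $\Omega$ is convex, then $D=0$. Fix $N$, and define
\[
\cR:=\overline u^\e-\rho_N^\e,\qquad
\varrho:=\sum_{k\le N}\e^k[U_k^B],\qquad
H:=\chi(d)\Big(G-\sum_{k\le N}\e^k\su_k\Big),\qquad H_\e:=(1+\cD)H .
\]
We extend all of these by zero to $t<0$. Then $H$ is smooth on $(-\infty,T]\times\R^3\times\Sp$.

\begin{lemma}[Remainder equation]\label{lem:rem}
On $(-\infty,T]\times\Omega$,
\[
(1-K)\cR=D(H_\e-\varrho)+O(\e^{N+1}).
\]
\end{lemma}

\begin{proof}
Let $v=u^\e-\sum_{k\le N}\e^k(\su_k+U_k^I)$, so that $\cR=\overline v-\varrho$. By \eqref{hilb}, \eqref{init} and $\overline{\su}_k=U_k$, we have $(1+\cD)v=\overline v+O(\e^{N+1})$. The initial value of $v$ is zero, and its in-flow value is $H$. Extend $v$ by zero to $t<0$. Integrate the equation for $v$ along the backward ray up to the exit point, and integrate $(1+\cD)H=H_\e$ along the rest of the ray. This gives
\begin{equation}\label{ray}
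v=\int_0^{\ell/\e}e^{-r}\,\overline v(t-\e^2r,x-\e rw)\ud r+\int_{\ell/\e}^\infty e^{-r}H_\e(t-\e^2r,x-\e rw,w)\ud r+O(\e^{N+1}).
\end{equation}
Averaging in $w$, we obtain
\begin{equation}\label{vbar}
\overline v=K\overline v+(D+K_{\Omega^c})H_\e+O(\e^{N+1}).
\end{equation}
By \eqref{hilb} and \eqref{Q},
\begin{equation}\label{ext}
\Big|H_\e-\sum_{k\le N}\e^k[Q_k]\Big|\ls(\e+|d|)^{N+1}\qquad\text{outside }\Omega .
\end{equation}
Since $|d(y)|\le|x-y|$ for $x\in\overline\Omega$ and $y\notin\Omega$, the operator $K_{\Omega^c}$ maps this error to $O(\e^{N+1})$. Proposition~\ref{prop:flat}(a) and \eqref{hier} now give
\[
(K+D)\varrho+K_{\Omega^c}H_\e=K_{\R^3}\sum_{k\le N}\e^k[P_k]+O(\e^{N+1})=\varrho+O(\e^{N+1}).
\]
Subtract this identity from \eqref{vbar}.
\end{proof}

To describe the shadow term we use two weights on $\eta\ge0$:
\[
\varsigma(\eta):=\one_{\eta<1}(1+\eta/\e)^{-3},\qquad
\lambda(\eta):=\log\Big(2+\frac1{\eta+\e}\Big)e^{-\eta/2}.
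\]
They satisfy
\begin{equation}\label{weights}
\cA\varsigma\ls\e\lambda,\qquad \cA\lambda\ls e^{-\eta/2}.
\end{equation}
For the first bound, split the integral at $|\eta-y|=(\eta+\e)/2$. On the far part use $\int\varsigma\le\e$, and on the near part use $\varsigma(y)\ls\e/(\eta+\e)$. The second bound holds because the logarithm is locally square integrable and $\frac34>\frac12$.

With $\Lambda$ and $\Sigma$ as in \eqref{Sigma}, put
\[
\Sigma_1:=\frac18\av J\Big\langle\int_0^\infty\Lambda^2\,\frac{e^{-s}}s\ud s\Big\rangle,\qquad
F(t,p,\eta):=\one_{\eta<1}\big(\e\Sigma+\e^2L\Sigma_1\big)(t,p,\eta/\e).
\]
The map $a\mapsto(\sqrt{a_+}-\sqrt\xi)_+^2$ is Lipschitz with constant $1$. Also, $\Lambda=0$ unless $s\ge c\sqrt\xi$. So $\Sigma$, $\Sigma_1$ and their Lipschitz constants in $(t,p)$ are $O(e^{-c\sqrt\xi})$, and
\begin{equation}\label{Fbd}
|F|+\Lip_{t,p}F\ls\e\varsigma .
\end{equation}

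\begin{lemma}[Shadow term]\label{lem:shadow}
For bounded $f$ we have $|Df|\ls(\e\varsigma+O(\e^\infty))\|f\|$. For $N\ge j$,
\[
\e^{-j}D(H_\e-\varrho)=[F]+O(\e^2\varsigma)+O(\e^\infty).
\]
\end{lemma}

\begin{proof}
\emph{Location of the shadow.} Put $z=(y-x)/\e$. The region $|z|>\e^{-1/4}$ contributes $O(\e^\infty)$. If the remaining region meets the shadow, then $d(x)\le\e^{3/4}$, so we may assume this. Using \eqref{Xi}, introduce coordinates $(s,\theta,\xi')$ for $y$ by
\[
\Xi_x(y)=\e s\theta+\e^2(\xi'-\xi)\nu,\qquad s>0 .
\]
Then $d(y)=\e^2\xi'$, and the tangential part of $z$ is $s\theta$. For $0\le\sigma\le1$, let $\phi(\sigma)=\e^{-2}d(x+\sigma(y-x))$. We have
\[
\phi(0)=\xi,\qquad\phi(1)=\xi',\qquad\phi'(0)=z\cdot\nu/\e,\qquad\phi''=\nabla^2d\,z\cdot z .
\]
A point $y\in\Omega$ lies in the shadow exactly when $\min\phi\le0$. In that case $\phi'$ vanishes at the minimum, so $\xi$, $\xi'$ and $|\phi'(0)|$ are all $O(|z|^2)$. It follows that $|z|\le2s$, and that $y$ belongs to
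\[
\mathcal Z:=\big\{s\le\e^{-1/4},\ \ \xi\le C_0s^2,\ \ 0<\xi'\le C_0s^2\big\}
\]
for a fixed large $C_0$. This set is empty unless $\eta\le C_0\e^{1/2}$. On $\mathcal Z$ we have $z=s\theta+O(\e s^2)$, and the measure in \eqref{KA} is
\begin{equation}\label{measure}
\frac{\e\,e^{-s}}{4\pi s}\big(1+O(\e s+\e s^2)\big)\ud s\ud\theta\ud\xi' .
\end{equation}
The total measure of $\mathcal Z$ is $O(\e\varsigma)$, which proves the first assertion.

\emph{Shape of the shadow.} On $\mathcal Z$ the segment $[x,y]$ lies within $O(\e s)$ of $p=p(x)$. Hence
\[
2A^-\le\phi''\le2A^+,\qquad A^\pm:=\tfrac12s^2\,\nabla^2d(p)\theta\cdot\theta\pm C\e s^3 .
\]
Comparison with the two parabolas that have the same end values gives
\[
-A^+\sigma(1-\sigma)\le\phi(\sigma)-(1-\sigma)\xi-\sigma\xi'\le-A^-\sigma(1-\sigma).
\]
The minimum of $\xi/\sigma+\xi'/(1-\sigma)$ over $0<\sigma<1$ is $(\sqrt\xi+\sqrt{\xi'})^2$. So, within $\mathcal Z$, the shadow contains the set $\{(\sqrt\xi+\sqrt{\xi'})^2\le A^-\}$ and is contained in the corresponding set with $A^+$. For fixed $(s,\theta)$, the set of $\xi'$ in the shadow therefore differs from the interval $(0,\Lambda)$ by a set of measure $O(\e s^3)$.

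\emph{The integrand.} On $\mathcal Z$ the function $H_\e-\varrho$ is evaluated at time $t+O(\e^2s)$, foot point $p+O(\e s)$, scaled distance $\e\xi'\le1$, and velocity $-\theta+O(\e s)$. By \eqref{hilb}, \eqref{near} and Lemma~\ref{lem:log}, its value is
\[
\e^j\Big(J(t,p,-\theta)+\tfrac12\av J\,\e L\,\xi'+O\big(\e(1+s^4)\big)\Big).
\]
Here we used $\xi'(1+|\log\xi'|)\ls1+s^4$. The expression in parentheses is bounded on $\mathcal Z$.

Integrate it against \eqref{measure}. Replacing the shadow by $0<\xi'<\Lambda$ and dropping the error terms costs at most
\[
C\e^2\int_{\sqrt{\xi/C_0}}^\infty(1+s)^6e^{-s}\ud s\ls\e^2\varsigma .
\]
Since $\kappa$ is even in $\theta$, the main part is $\e\Sigma+\e^2L\Sigma_1$ up to $O(\e^\infty)$. Where $\mathcal Z$ is empty, both sides of the asserted identity are $O(\e^\infty)$.
\end{proof}

\section{Remainder Estimate}\label{sec:est}

\begin{theorem}[Remainder estimate]\label{thm:stab}
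Let $R$ be bounded on $(-\infty,T]\times\Omega$.

(a) If $|(1-K)R|\le(1+\eta)^{-5/2}+\e^2$, then $|R|\ls1$.

(b) If $|(1-K)R|\le\varsigma+\e\lambda+\e(1+\eta)^{-5/2}+\e^3$, then $|R|\ls\varsigma+\e\lambda+\e$.
\end{theorem}

The proof uses a barrier, for which we need a Taylor formula. For $f(t,x)$ put $If(t,x):=K_\Omega\big(f-f(t,x)\big)(t,x)$, so that
\begin{equation}\label{split}
(1-K_\Omega)f=f\,K_{\Omega^c}1-If .
\end{equation}
Proposition~\ref{prop:flat}(b), applied to $\one_{\eta<0}$, gives
\begin{equation}\label{escape}
K_{\Omega^c}1=[1-\cK1]+O(\e e^{-\eta/2})+O(\e^\infty).
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $f$ be Lipschitz and smooth on $(-\infty,T]\times\Omega$. Then $|If|\ls\e\Lip f$. For $\eta\ge1$,
\[
\big|If-\e^2(\tfrac13\Delta f-\p_tf)\big|\ls\e^4\sup\big(|\nabla^4f|+|\p_t\Delta f|+|\p_t^2f|\big)+e^{-\eta/4}\big(\e\Lip f+\e^2|\Delta f|\big),
\]
where the supremum is over all times and the ball of radius $d(x)/2$ about $x$.
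\end{lemma}

\begin{proof}
The first bound is clear from \eqref{KA}. For $r\le\eta/2$, the average over $w$ of $f(t-\e^2r,x-\e rw)-f(t,x)$ equals $-\e^2r\p_tf+\frac16\e^2r^2\Delta f$, up to $C\e^4(1+r)^4$ times the supremum. Integrate against $e^{-r}\ud r$. The range $r>\eta/2$ produces the last term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The operator $K$ is positive and has norm less than $1$. So $(1-K)^{-1}=\sum_iK^i$ is positive. Also $(1-K)W\ge(1-K_\Omega)W$ whenever $W\ge0$. For (a) it is therefore enough to find $0\le W\ls1$ with
\begin{equation}\label{barrier}
(1-K_\Omega)W\ge\tfrac18(1+\eta)^{-5/2}+\e^2 .
\end{equation}

Let $W_0=r_1^2-|x|^2$, where $\Omega\subset\{|x|<r_1/2\}$. We have $K_{\R^3}W_0=W_0-2\e^2$. Since $W_0\ge0$ in a fixed neighborhood of $\overline\Omega$, we also have $K_{\Omega^c}W_0\ge-O(\e^\infty)$. Hence $(1-K_\Omega)W_0\ge\e^2$.

Next let $\varphi=\chi(d)(1+\eta)^{-1/2}$. As $\e(1+\eta)\ls1$ in $\Omega$,
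\[
\e^2\Delta\varphi=\tfrac34(1+\eta)^{-5/2}+O\big(\e(1+\eta)^{-3/2}\big),\qquad
\e^4|\nabla^4\varphi|\ls(1+\eta)^{-9/2},\qquad \e\Lip\varphi\ls1 .
\]
For any $c>0$ we have $\e(1+\eta)^{-3/2}\le c(1+\eta)^{-5/2}+C_c\e^{5/2}$. By Lemma~\ref{lem:taylor}, there is a constant $\eta_0$ such that
\[
I\varphi\ge\tfrac18(1+\eta)^{-5/2}-C\e^{5/2}\qquad\text{for }\eta\ge\eta_0 .
\]
For $\eta\le\eta_0$ we have $|I\varphi|\le1$, and $K_{\Omega^c}1\ge c_0>0$ by \eqref{escape}. By \eqref{split},
\[
(1-K_\Omega)(C_1-\varphi)=(C_1-\varphi)K_{\Omega^c}1+I\varphi .
\]
So $W=C_1-\varphi+2W_0$ satisfies \eqref{barrier} when $C_1=1+2/c_0$. This proves (a).

For (b), the last two terms of the source contribute $O(\e)$ by (a). Let $f=\varsigma+\e\lambda$. By Proposition~\ref{prop:flat}(b) and \eqref{weights},
\[
Kf\le K_\Omega f\ls\e\lambda+O(\e^\infty),\qquad K^2f\ls\e e^{-\eta/2}+O(\e^\infty).
\]
Now write $(1-K)^{-1}f=f+Kf+(1-K)^{-1}K^2f$ and apply (a) to the last term.
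\end{proof}

\section{Diffusive Expansion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Since $D=0$, Lemma~\ref{lem:rem} and Theorem~\ref{thm:stab}(a) give $\|\overline u^\e-\rho_N^\e\|\ls\e^{N-1}$ for every $N$. Apply this with $N+2$ in place of $N$. All terms in \eqref{rhoN} are bounded, so $\|\rho^\e_{N+2}-\rho_N^\e\|\ls\e^{N+1}$. The bound on $u^\e$ follows from \eqref{contr}.
\end{proof}

The boundary values \eqref{V} are in general only $C^{1,1}$, so $V_0$ and $V_1$ need not be smooth up to the boundary. The next lemma shows that this regularity is enough.

\begin{lemma}\label{lem:V}
Let $a(t,p)$ be smooth in $t$ with values in $C^{1,1}(\p\Omega)$, and let $a=0$ for $t\le0$. Let $V$ solve $\p_tV=\frac13\Delta V$ with boundary value $a$, and $V=0$ for $t\le0$. Then
\[
(1-K_\Omega)V=[a\,(1-\cK1)]+O\big(\e(1+\eta)^{-5/2}\big).
\]
\end{lemma}

\begin{proof}
By the maximum principle, $\Delta^iV=3^i\p_t^iV$ is bounded for every $i$. For fixed $t$, the estimate for the Poisson equation with bounded source and $C^{1,1/2}$ boundary values \cite[Theorems 8.33 and 8.34]{GT} bounds $V$ in $C^{1,1/2}(\overline\Omega)$, uniformly in $t$. In particular $V$ is Lipschitz in $(t,x)$.

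On the ball of radius $d(x)/2$ about $x$, the function $V$ differs from an affine function by $O(d^{3/2})$. The interior estimate for $\Delta^3$ on this ball gives $|\nabla^4V|\ls d^{-5/2}$. By Lemma~\ref{lem:taylor}, $|IV|\ls\e$ everywhere, and for $\eta\ge1$
\[
|IV|\ls\e^{3/2}\eta^{-5/2}+\e e^{-\eta/4}.
\]
To conclude, use \eqref{split}, \eqref{escape}, $K_{\Omega^c}1\le e^{-\eta}$, and $V=a+O(\e\eta)$ in the collar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $N=6$. By Lemmas~\ref{lem:rem} and~\ref{lem:shadow},
\begin{equation}\label{Req}
(1-K)(\e^{-j}\cR)=[F]+O(\e^2\varsigma+\e^5).
\end{equation}

\emph{Step 1: the flat problem with source $F$.} Let $Y=\cG F-\cG_\infty F$. By uniqueness, $\cG F=F+\cK F+\cG\cK^2F$. Since $\cK\le\cA$, the bounds \eqref{Fbd} and \eqref{weights} and Proposition~\ref{prop:milne} give
\begin{equation}\label{Y}
|Y-F|\ls\e^2\lambda,\qquad |Y|+\Lip_{t,p}Y\ls\e\varsigma+\e^2\lambda .
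\end{equation}
For the Lipschitz bound, apply the same argument to differences in $(t,p)$.

We compute the end state. With $A=\kappa s^2/2$,
\[
\int_0^\infty\Lambda\ud\xi=\frac{A^2}6,\qquad\int_0^\infty\xi\Lambda\ud\xi=\frac{A^3}{30},\qquad\int_0^\infty\Lambda^2\ud\xi=\frac{A^3}{15}.
\]
Integrating against $e^{-s}s^{-1}\ud s$, we find
\[
\int_0^\infty\Sigma\ud\xi=\frac18\av{\kappa^2J},\qquad
\int_0^\infty\xi\Sigma\ud\xi=\frac14\av{\kappa^3J},\qquad
\int_0^\infty\Sigma_1\ud\xi=\frac18\av{\kappa^3}\av J .
\]
By Lemma~\ref{lem:log}, for $\e\xi\le1$,
\[
\psi(\e\xi)=3^{-1/2}\big(1+\tfrac12\e L\xi\big)+O\big(\e\xi(1+|\log\xi|)\big).
\]
Therefore
\begin{equation}\label{end}
\cG_\infty F=3\e\int_0^{1/\e}\psi(\e\xi)\big(\e\Sigma+\e^2L\Sigma_1\big)\ud\xi
=\frac{\sqrt3}8\Big(\e^2\av{\kappa^2J}+\e^3L\big\langle\kappa^3(J+\av J)\big\rangle\Big)+O(\e^3).
\end{equation}
By \eqref{V}, the right side is the boundary value of $\e^2V_0+\e^3LV_1$, up to $O(\e^3)$.

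\emph{Step 2: an approximate remainder.} Put $\cR_a=\e^2V_0+\e^3LV_1+[Y]$. We have $(1-\cK)Y=F-(\cG_\infty F)(1-\cK1)$. So Proposition~\ref{prop:flat}(b), \eqref{Y} and \eqref{weights} give
\[
(1-K_\Omega)[Y]=[F]-\big[(\cG_\infty F)(1-\cK1)\big]+O(\e^3\lambda)+O(\e^\infty).
\]
The functions $\kappa^2$ and $\kappa^3$ are $C^{1,1}$ on the unit tangent bundle, and $J$ is smooth. So Lemma~\ref{lem:V} applies to $V_0$ and $V_1$. By \eqref{end}, the terms containing $1-\cK1$ cancel up to $O(\e^3e^{-\eta})$, and
\[
(1-K_\Omega)\cR_a=[F]+O\big(\e^3\lambda+\e^3(1+\eta)^{-5/2}\big).
\]
Finally $\|\cR_a\|\ls\e$, so $D\cR_a=O(\e^2\varsigma)+O(\e^\infty)$ by Lemma~\ref{lem:shadow}.

\emph{Step 3: conclusion.} Since $1-K=1-K_\Omega+D$, Step 2 and \eqref{Req} give
\[
\big|(1-K)(\e^{-j}\cR-\cR_a)\big|\ls\e^2\big(\varsigma+\e\lambda+\e(1+\eta)^{-5/2}+\e^3\big).
\]
By Theorem~\ref{thm:stab}(b),
\[
|\e^{-j}\cR-\cR_a|\ls\e^2\varsigma+\e^3\lambda+\e^3 .
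\]
Everywhere in $\Omega$ we have $\lambda\ls L$, and $\cR_a=\e\chi(d)\Sigma+O(\e^2L)$ by \eqref{Y}. This gives \eqref{unif}. For $\eta\ge2L$ we have $\varsigma=0$ and $\lambda\ls\e$, so $[Y]=O(\e^3)$. This gives \eqref{inner}. In each case the omitted terms of $\rho_N^\e$ are absorbed by the error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
At a fixed point of $(0,T]\times\Omega$ both layers are $O(\e^\infty)$. So (i) implies (ii) by Theorem~\ref{thm:convex}, and (ii) clearly implies (iii).

Suppose that $\Omega$ is not convex. The function $U_0$ solves the heat equation with zero boundary values and initial value $\overline u_o\ge0$, $\overline u_o\not\equiv0$. By the strong maximum principle and Hopf's lemma, $\p_\nu U_0>0$ on $(0,T]\times\p\Omega$. Since $\kappa\not\equiv0$, the boundary value
\[
V_1|_{\p\Omega}=-\tfrac14\av{\kappa^3}\,\p_\nu U_0
\]
is nonpositive, and for every $t>0$ it is negative somewhere. Hence $V_1<0$ on $(0,T]\times\Omega$. By \eqref{inner} with $j=1$, at each point of this set
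\[
\overline u^\e=U_0+\e U_1+\e^2U_2+\e^3(U_3+V_0)+\e^4|\log\e|\,V_1+O(\e^4).
\]
No polynomial in $\e$ equals $\e^4|\log\e|\,V_1+O(\e^4)$, so (iii) fails.
\end{proof}

\section{Diffuse-Reflection Boundary Problem}\label{sec:diffuse}

We prove Theorem~\ref{thm:diffuse}. Existence and uniqueness of a bounded solution are known; see \cite[Theorem~1.2]{Ouy}. Let $u_N$ solve the in-flow problem \eqref{eq} with
\[
g=\e h+b^\e,\qquad b^\e=\sum_{k\le N}\e^kb_k(t,p).
\]
By the condition on $h$ in \eqref{diffuse}, on the boundary we have
\begin{equation}\label{fluxid}
\pg u_N-b^\e=-4\,\overline{(w\cdot\nu)u_N}.
\end{equation}
We choose the $b_k$ so that this flux is small.

\subsection{Asymptotic Analysis}

Repeat Section~\ref{sec:asym} with this $g$, expanding it in \eqref{Q} as well. Now $Q_k=c_k+Q_k'$, where $c_k=b_k-U_k|_{\p\Omega}$ and $Q'_k$ depends on $h$ and on the terms of order less than $k$. Equation \eqref{hier} becomes $(1-\cK)(U_k^B-c_k)=f_k$, and we solve it by
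\[
c_k=-\cG_\infty f_k,\qquad U_k^B=\cG f_k-\cG_\infty f_k .
\]
Thus $c_k$ and $P_k$ are determined by the terms of order less than $k$, and $P_0=0$. The boundary condition for $U_k$ is still free. Once it is chosen, $b_k=U_k|_{\p\Omega}+c_k$.

For any choice that keeps the induction hypothesis of Section~\ref{sec:asym}, Lemma~\ref{lem:rem} and Theorem~\ref{thm:stab}(a) give $\|\overline u_N-\rho_N^\e\|\ls\e^{N-1}$. By convexity, a ray issued from a boundary point does not return to $\Omega$ after leaving it. So \eqref{ray} and \eqref{ext} give, on $\p\Omega$,
\[
\overline{(w\cdot\nu)u_N}=\sum_{k\le N}\e^k\Big(\overline{(w\cdot\nu)\su_k}+\nu\cdot K_{\R^3}[wP_k]\Big)+O(\e^{N-1}).
\]
Expand the sum by Proposition~\ref{prop:flat}(a). The coefficient of $\e^0$ is zero. The coefficient of $\e^{k+1}$ is
\begin{equation}\label{fluxk}
-\tfrac13\p_\nu U_k+\cK_0\big((w\cdot\nu)P_{k+1}\big)\big|_{\eta=0}+\big(\text{terms determined by }U_0,\dots,U_{k-1}\text{ and }P_0,\dots,P_k\big).
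\end{equation}
From the definition of $\cK_0$ and \eqref{hier}, for $\eta>0$,
\[
\p_\eta\,\cK_0\big((w\cdot\nu)P_{k+1}\big)=U^B_{k+1}-\cK_0P_{k+1}=\sum_{i=1}^{k+1}\cK_iP_{k+1-i}.
\]
Integrating over $\eta>0$ shows that the second term of \eqref{fluxk} is also determined by $P_0,\dots,P_k$. Setting \eqref{fluxk} equal to zero is therefore a Neumann condition for $U_k$ with known data. The data are smooth and vanish for $t\le0$, and for $k=0$ they are zero. Together with \eqref{heat} and \eqref{initU}, this determines a smooth $U_k$, and the induction closes as before.

\subsection{Remainder Estimate}

Let $v=u^\e-u_N$. It solves the transport equation with zero initial value. By \eqref{fluxid}, $v=\pg v+O(\e^{N-1})$ for incoming velocities. Take $\varphi\in C^\infty(\overline\Omega)$ with $\varphi=-d$ near $\p\Omega$, and put
\[
W=C_1(1+t)+\varphi-\e w\cdot\nabla\varphi .
\]
For large $C_1$ we have $W\ge0$ and $(1+\cD)W-\overline W=\e^2(C_1-(w\cdot\nabla)^2\varphi)\ge0$. For incoming velocities,
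\[
W-\pg W=\e\big(w\cdot\nu+\tfrac23\big)\ge\tfrac23\e .
\]
So for large $C_2$, the functions $z=\pm v-C_2\e^{N-2}W$ satisfy $(1+\cD)z\le\overline z$, are nonpositive at $t=0$, and obey $z\le\pg z$ for incoming velocities.

Multiply the inequality by $z_+$ and integrate, using Green's identity. The collision term $\int(z-\overline z)z_+\ud w$ is nonnegative. By Jensen's inequality, the incoming flux of $z_+^2$ does not exceed the outgoing flux. Hence $z_+=0$, and $\|v\|_{L^\infty}\ls\e^{N-2}$.

Together with $\|\overline u_N-\rho_N^\e\|\ls\e^{N-1}$ and \eqref{contr}, this gives \eqref{allorders} with $\e^{N-2}$ on the right. Apply this with $N+3$ in place of $N$, and discard the last three terms of $\rho^\e_{N+3}$ and of $b^\e$. This proves Theorem~\ref{thm:diffuse}.\qed

\end{document}
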